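\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\olog}{\omega_{\log}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Root}{Root}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Twisted spin curves from ordinary roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

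\begin{abstract}
We give a direct proof of the theorem of Abramovich and Jarvis that
twisted $r$-spin curves form a smooth, proper Deligne--Mumford stack
with projective coarse moduli space. An explicit divisor through each
twisted node turns a twisted spin structure into an ordinary $r$-th
root of a line bundle on the coarse curve. The classical Picard scheme
then supplies charts for the stack, and counting roots shows that
limits exist.

We also reprove the comparisons with twisted stable maps and with
coherent nets of roots. Each needs a qualification, as two examples
show.
\end{abstract}

\maketitle

Jarvis compactified the moduli of smooth $r$-spin curves by means of
torsion-free sheaves \cite{J1,J2}. Abramovich and Jarvis \cite{AJ}
used line bundles on twisted curves instead. Their main theorem
realizes the resulting category as a closed substack of a stack of
twisted stable maps, and concludes that it is a Deligne--Mumford stack
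with projective coarse space. The weight of that proof falls on the
existence theorem of Abramovich and Vistoli \cite{AV}, which is proved
through Artin's criteria. Later treatments of related
compactifications, by Chiodo \cite{Ch} and by Holmes and Orecchia
\cite{HO}, rest respectively on Olsson's logarithmic construction of
the stack of twisted curves \cite{Ol} and on the logarithmic Picard
group. The more elementary method of Caporaso, Casagrande and Cornalba
\cite{CCC} gives a coarse space over $\mathbb{C}$ for a different
moduli problem.

This note derives the theorem from classical facts about $\Mbar$ and
the Picard scheme of a nodal curve. No existence theorem for twisted
curves, or for maps or bundles on them, is assumed. At a twisted
marking it is customary to remove the twisting of a line bundle by
subtracting a multiple of the marking. The same can be done at a
twisted node $zw=\tau$ of index $l$, using the Cartier divisor
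\[
z=w^{l-1}.
\]
This divisor lies over a section of the coarse curve, so its local
equation defines it globally. I have not found this device, or the
resulting presentation of the stack, in the literature. The other
steps have precedents, which are credited where they occur.

The first section recalls the definitions, relates them to twisted
stable maps, and states the theorem. The second contains the local
computation at a node. The third constructs the charts, and the fourth
proves properness, which completes the proof.

The last two sections are complements. The fifth compares twisted spin
curves with Jarvis's coherent nets. The sixth explains why our two
comparison statements differ from those printed in \cite{AJ}: the
stack of twisted stable maps has extra components, and the comparison
with nets can fail over a non-reduced base.

\section{Ordinary roots and twisted spin curves}

Let $r\ge1$ and $2g-2+n>0$. Every scheme is a $\ZZ[1/r]$-scheme. For a
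pointed nodal curve $(C\to T,\Sigma_1,\dots,\Sigma_n)$, put
$\olog=\omega_{C/T}(\sum\Sigma_i)$, and write $C^\circ$ for the
complement of the nodes and markings.

\subsection{Nodal curves and their roots}\label{roots}
Let $R$ and $A$ be the strictly henselian local rings of $T$ and $C$
at a node of a geometric fiber. Elements $x,y\in A$ are
\emph{coordinates} if $t=xy$ lies in $R$ and they identify $A$ with
the strict henselization of $R[x,y]/(xy-t)$ at $(\mathfrak m_R,x,y)$.
We use the following classical results.
\begin{enumerate}
\item[(A)] Every node has coordinates. The stack $\Mbar$ is a smooth,
proper Deligne--Mumford stack of relative dimension $3g-3+n$, with
projective coarse space. Near a point of an \'etale chart, the
parameters $t$ of the $\delta$ nodes of the fiber define a smooth
morphism to $\mathbb A^\delta$. See \cite{DM,Kn}.
\item[(B)] The Picard functor $\Pic_{C/T}$ is a smooth algebraic
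space. Its part $\Pic^0_{C/T}$ of multidegree zero is a separated
scheme of finite type. If the dual graph of a geometric fiber has
first Betti number $b$, the corresponding fiber of $\Pic^0_{C/T}$ is
an extension of an abelian variety of dimension $g-b$ by $\Gm^b$. See
\cite[\S9.2 and Theorem 9.4/1]{BLR}.
\end{enumerate}

Let $T$ be noetherian and let $F$ be a line bundle on $C$. Denote by
$\Root(F)$ the stack over $T$ of line bundles $N$ with an isomorphism
$N^r\simeq F$. It is a $\bmu_r$-gerbe over the fiber $J(F)$ of
$[r]\colon\Pic_{C/T}\to\Pic_{C/T}$ above $F$. The map $[r]$ is
\'etale, since it acts invertibly on the Lie algebra, and its kernel
lies in $\Pic^0_{C/T}$. Over its open image in $T$, the space $J(F)$
is a torsor under this kernel. Hence \emph{$J(F)$ and $\Root(F)$ are
\'etale, separated and of finite type over $T$}, and $\Root(F)$ is a
Deligne--Mumford stack.

\subsection{Local models for twisted curves}
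Let $l$ be invertible in $R$. Given coordinates $x,y$ at a node and
$\tau\in R$ with $\tau^l=t$, set
\[
B(\tau)=A[z,w]/(z^l-x,\ w^l-y,\ zw-\tau),\qquad
\cX(x,y,\tau)=[\Spec B(\tau)/\bmu_l],
\]
where $z$ has weight $1$ and $w$ has weight $-1$. The ring $B(\tau)$
is again the strictly henselian ring of a node, with coordinates
$z,w$, and its ring of invariants is $A$. At a marking with strictly
henselian ring $A$ and equation $x$, the corresponding model is
$[\Spec B/\bmu_l]$ with $B=A[z]/(z^l-x)$.

A (balanced) \emph{twisted curve} over $C$ is a finitely presented
Deligne--Mumford stack $\pi\colon\cC\to C$ which is an isomorphism
over $C^\circ$ and has one of these forms at each node and marking
\cite[\S1.3]{AJ}. We call $l$ the \emph{index}. The marked gerbe $D_i$
over $\Sigma_i$ is the divisor $z=0$. Since $C^\circ$ is dense,
isomorphisms of twisted curves have no nontrivial $2$-automorphisms,
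and we consider them up to $2$-isomorphism.

At a marking, an isomorphism between two models has the form $z'=uz$
with $u^l=x'/x$. Such a unit $u$ exists and is unique up to $\bmu_l$.
Away from the nodes, therefore, the indices determine $\cC$ up to a
unique isomorphism. It is the root stack of \cite{Ca}.

\subsection{Twisted spin structures and their types}\label{types}
A \emph{twisted spin structure} on a stable pointed curve $C$ is a
twisted curve $\cC$ over $C$, a line bundle $\cL$ on whose fibers the
stabilizers act faithfully, and an isomorphism
$\cL^r\simeq\pi^*\olog$. Faithfulness says that $\cC\to B\Gm$ is
representable, and $\pi^*\olog$ is the logarithmic dualizing sheaf of
$\cC$ because $dx/x=l\,dz/z$. So stable curves with such a structure
form the category $\cB=\cB_{g,n}(\Gm,\olog^{1/r})$ of \emph{twisted
$r$-spin curves} of \cite[\S1.4]{AJ}.

In a local model, $\cL$ has a generator $s$ of some weight $-a$, with
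$0\le a<l$. Faithfulness gives $\gcd(a,l)=1$. Since $\cL^r$ has weight
zero, $l$ divides $r$. The \emph{type} is the integer
\[
m=ar/l\in\{0,\dots,r-1\},
\]
from which $a/l$ is recovered as $m/r$ in lowest terms. At a node the
type depends on which branch is given the coordinate $x$. Local models
spread out to \'etale neighborhoods, so the type is locally constant
along the markings and, once a branch is chosen, along the nodes.

A line bundle with all weights zero has invariant local generators.
Thus $\pi^*$ is an equivalence between line bundles on $C$ and line
bundles on $\cC$ with all weights zero. In particular, away from the
nodes, twisted spin structures of types $m_i$ are equivalent to
ordinary roots through
\begin{equation}\label{marking}
\cL=\pi^*N\Bigl(\sum a_iD_i\Bigr),\qquad
N^r\simeq\olog\Bigl(-\sum m_i\Sigma_i\Bigr).
\end{equation}
On smooth curves these are the usual $r$-spin structures.

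We also use an observation from \cite[\S3]{AJ}. The $\Gm$-torsor
$P\to\cC$ of $\cL$ is locally the quotient of $\Spec B[s^{\pm1}]$ by a
free action of $\bmu_l$. It is therefore the relative spectrum of
\[
\cE=\bigoplus_{d\in\ZZ}\cE_d,\qquad \cE_d=\pi_*\cL^d,
\]
and $\cE$ is finite over its subalgebra $\bigoplus_d\olog^d$, which is
locally $A[s^{\pm r}]$. As $\cC=[P/\Gm]$, this graded algebra over
$\bigoplus_d\olog^d$ determines the twisted spin structure, and
isomorphisms of the two kinds of object correspond bijectively.
Quasi-coherent algebras satisfy descent. Hence twisted spin structures
glue in the \'etale topology of $C$, and $\cB$ is a stack.

\subsection{Twisted stable maps and the main theorem}\label{maps}
Let $\cK$ be the category of twisted stable maps considered in
\cite[\S1.5]{AJ}. An object over $T$ consists of a stable curve
$(C',\Sigma'_i)$, a twisted curve $\cC$ over a nodal curve
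$(C,\Sigma_i)$, both $n$-pointed of genus $g$, and a representable map
from $\cC$ to the gerbe of $r$-th roots of $\olog$ on $C'$. The
induced map $f\colon C\to C'$ must be stable, with $f_*[C]=[C']$ on
geometric fibers. Let $\cK'\subset\cK$ be the closed substack where
$f$ carries each section $\Sigma_i$ to $\Sigma'_i$.

A map to the gerbe is an $r$-th root of the pullback of $\olog$. So
$\cB$ is equivalent to the locus in $\cK'$ where $f$ is an
isomorphism. This locus is open, as $C$ and $C'$ are proper and flat.
To see that it is closed, we may take $T$ noetherian, and then the
spectrum of a discrete valuation ring with $f$ generically an
isomorphism. Since $\Mbar$ is separated, $C'$ is the stabilization
\cite[Proposition 3.10]{BM} of $(C,\Sigma_i)$. The map $f$ agrees with
the stabilization map generically, hence everywhere, and so it
contracts every unstable component. A stable map contracts none.
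Therefore $C$ is stable and $f$ is an isomorphism.

This proves the first assertion of the following theorem, which
corresponds to \cite[Theorem 1.5.1, Proposition 2.1.1 and Corollary
2.2.2]{AJ}. The other assertions are proved in Sections
\ref{local}--\ref{proper}, with no further use of $\cK$.

\begin{theorem}\label{main}
The category $\cB$ is equivalent to the closed substack of $\cK$ on
which $f$ is an isomorphism of pointed curves. It is a
Deligne--Mumford stack, smooth and proper over $\ZZ[1/r]$ of relative
dimension $3g-3+n$, and its coarse moduli space is projective. The
morphism $\cB\to\Mbar$ is flat, proper and quasi-finite, and the
smooth $r$-spin curves form a dense open substack.
\end{theorem}

\section{Local structure of a twisted node}\label{local}

In this section $R\to A$ are the strictly henselian rings at a node,
with fixed coordinates $x,y$ and $t=xy$.

\subsection{Coordinates}
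Statements of the following kind are due to Mochizuki \cite[\S3]{Mo}
and F.~Kato \cite{Ka}.

\begin{lemma}\label{coords}
{\rm(a)} Let $x',y'$ be coordinates, ordered so that $x'$ and $x$
vanish on the same branch of the closed fiber. Then $x'=ux$ and
$y'=vy$ for units $u,v\in A$ with $uv\in R$.

{\rm(b)} If $u,v\in A$ satisfy $uv\in R$, $ux^l=x^l$ and $vy^l=y^l$
for some $l\ge1$, then $u=v=1$.
\end{lemma}

\begin{proof}
(a) The ideal $(x,y)$ is the first Fitting ideal of $\Omega_{A/R}$, so
it equals $(x',y')$. Since $A/(x,y)=R/(t)$, we get $x'y'=\lambda t$
with $\lambda\in R$.

The ring $A/(y)$ is a strict henselization of $(R/t)[x]$. In it $x'$
is a multiple of $x$, and the multiplier is a unit because both
elements are uniformizers on the closed fiber. So $x'$ is a
nonzerodivisor in $A/(y)$. As $x'y'=0$ there, $y'\in(y)$. Likewise
$x'\in(x)$. Write $x'=ux$ and $y'=vy$; restriction to the branches
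shows that $u$ and $v$ are units.

Now $(uv-\lambda)t=0$. By flatness $\Ann_A(t)=\Ann_R(t)A$, and we have
$A=R+xA+yA$. Hence
\[
uv=\lambda'+x\alpha+y\beta,\qquad \lambda'\in R,\quad t\alpha=t\beta=0.
\]
Replace $u$ by $u_1=u-y\beta/v$, and then $v$ by $v-x\alpha/u_1$. This
leaves $ux$ and $vy$ unchanged and makes $uv=\lambda'$.

(b) By a limit argument we may assume $R$ noetherian, and then pass to
completions. Every element of $\widehat A$ is uniquely of the form
$\sum_{i\ge0}p_ix^i+\sum_{j\ge1}q_jy^j$ with coefficients in
$\widehat R$. After multiplication by $x^l$, the coefficient of
$x^{i+l}$ is $p_i$. So $(u-1)x^l=0$ forces
$u\in1+y\widehat R[[y]]$, and similarly $v\in1+x\widehat R[[x]]$. But
then $u=(uv)v^{-1}$ lies in $\widehat R[[x]]$, whence $u=1$. By
symmetry $v=1$.
\end{proof}

\subsection{Frames}
Let $\cX\to\Spec A$ be a twisted node of index $l$. A \emph{frame} of
$\cX$ is a root $\tau\in R$ of $\tau^l=t$ together with an isomorphism
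$\cX\simeq\cX(x,y,\tau)$ over $A$. The group $\bmu_l(R)$ acts on
frames by the substitution
\begin{equation}\label{action}
(z,w,\tau)\longmapsto(z,\zeta w,\zeta\tau).
\end{equation}
The next proposition is the local form of Olsson's description of
twisted curves \cite{Ol}; over a field, compare
\cite[Proposition 7.1.1]{ACV}.

\begin{proposition}\label{frames}
Frames exist, and $\bmu_l(R)$ acts simply transitively on them.
\end{proposition}

\begin{proof}
By definition $\cX=\cX(x',y',\tau')$ for some coordinates $x',y'$,
with variables $z',w'$. After ordering the branches, Lemma
\ref{coords}(a) gives $x=ux'$ and $y=vy'$ with $uv\in R^\times$.
Choose $l$-th roots $u_1,v_1\in A$ of $u,v$. All $l$ of the $l$-th
roots of $uv$ in $A$ already lie in $R$, so $u_1v_1\in R$. Then
$z=u_1z'$, $w=v_1w'$ and $\tau=u_1v_1\tau'$ define a frame.

Two frames differ by an isomorphism
$\cX(x,y,\tau)\to\cX(x,y,\tau')$ over $A$. The strictly local schemes
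$\Spec B(\tau)$ and $\Spec B(\tau')$ are the universal covers of these
stacks, and the deck group $\bmu_l$ acts faithfully on them. So the
isomorphism is determined by a lift to the covers, and the lift is
unique up to the deck group. It gives coordinates $z',w'$ on $B(\tau)$
with $z'^l=z^l$ and $w'^l=w^l$.

Apply Lemma \ref{coords} to $B(\tau)$. Part (a) gives $z'=uz$ and
$w'=vw$ with $uv\in R$. Part (b), applied to $u^l$ and $v^l$, gives
$u^l=v^l=1$. Exactly one lift has $u=1$, so the isomorphism has the
form \eqref{action} for exactly one $\zeta$.
\end{proof}

\section{Charts for the stack of twisted spin curves}

\subsection{Standard twisted curves}\label{standard}
Fix a geometric point $o$ of $\Mbar$, and let $e$ range over the nodes
of the corresponding curve. Let $S$ be a small affine \'etale
neighborhood of $o$, with universal curve $C$. Spreading out
coordinates at the nodes, we arrange the following.
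\begin{itemize}
\item The singular locus of $C/S$ is a disjoint union of closed
subschemes $Z_e$, and $Z_e$ maps isomorphically onto a divisor
$\{t_e=0\}\subset S$.
\item There is an affine scheme $W_e$, \'etale over $C$, which avoids
the markings and the other $Z_{e'}$, and in which the preimage of
$Z_e$ maps isomorphically onto $Z_e$.
\item There is an \'etale map
$(x,y)\colon W_e\to\{xy=t_e\}\subset\mathbb A^2_S$.
\end{itemize}
The complement of the diagonal in $W_e\times_CW_e$ does not meet the
preimage of $Z_e$. So an object on $W_e$ and an object on
$C\setminus Z_e$, identified on $W_e\setminus Z_e$, glue by \'etale
descent.

Let $j$ range over the markings $i$ and the nodes $e$ together. Choose
types $\bm=(m_j)$, and write $m_j/r=a_j/l_j$ in lowest terms. Let
$\cB_\bm\subset\cB\times_{\Mbar}S$ be the locus where the $i$-th
marking has type $m_i$ and the node on $Z_e$, if there is one, has
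type $m_e$. Types are locally constant and $\{t_e=0\}$ is closed, so
$\cB_\bm$ is open. These finitely many open substacks cover
$\cB\times_{\Mbar}S$.

Put
\[
S_\bm=\Spec\cO_S[\tau_e]_e/(\tau_e^{l_e}-t_e)_e,\qquad
C_\bm=C\times_SS_\bm,\qquad G_\bm=\prod_e\bmu_{l_e}.
\]
We keep the notation $W_e,Z_e$ for pullbacks. Let
$\pi\colon\cC_\bm\to C_\bm$ be the twisted curve obtained by taking
index $l_i$ along $\Sigma_i$ and gluing in, over each $W_e$, the stack
defined by the equations of $\cX(x,y,\tau_e)$. The group $G_\bm$ acts
on $\cC_\bm\to S_\bm$ by \eqref{action}.

\subsection{A divisor through each node}
Suppose $l=l_e>1$, and write $\tau=\tau_e$. The function
\[
h=z-w^{l-1}
\]
has weight $1$ and is a nonzerodivisor on every fiber of $zw=\tau$. On
its zero locus $w^l=\tau$, so that locus lies over the section
\[
(x,y)=(\tau^{l-1},\tau)
\]
of $\{xy=\tau^l\}$. Wherever $\tau$ vanishes, this section passes
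through the node.

The scheme $S_\bm$ is finite over $S$, with a single point above $o$.
By Hensel's lemma, after refining $S$ the section lifts to a section
$\sigma_e$ of $W_e\to S_\bm$, which we also view as a section of
$C_\bm$. A section of a separated \'etale map is open and closed. We
may therefore shrink $W_e$ around $\sigma_e$ so that $\sigma_e$ is the
whole preimage of its image, both in $\{xy=\tau^l\}$ and in $C_\bm$.
Then $\{h=0\}$ glues with the empty divisor outside $\sigma_e$ to a
relative Cartier divisor $D_e$ on $\cC_\bm$. In the same way the
invariant function $h^l$ defines a relative Cartier divisor $E_e$ on
$C_\bm$, and
\[
\pi^*E_e=l_eD_e.
\]

If $l_e=1$, put $D_e=0$ and $E_e=0$. At a marking put $E_i=\Sigma_i$,
so that again $\pi^*E_i=l_iD_i$. For nodes and markings alike,
$\cO(\sum a_jD_j)$ has a local generator of weight $-a_j$ at $j$, and
its $r$-th power is $\pi^*\cO(\sum m_jE_j)$. Define a line bundle on
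$C_\bm$ by
\[
F_\bm=\olog\Bigl(-\sum_jm_jE_j\Bigr).
\]

\subsection{The presentation}
\begin{proposition}\label{chart}
The morphism
\[
\Root(F_\bm)\longrightarrow\cB_\bm,\qquad
N\longmapsto\Bigl(\cC_\bm,\ \pi^*N\Bigl(\sum_ja_jD_j\Bigr)\Bigr),
\]
is a $G_\bm$-torsor. In particular it is representable, finite,
\'etale and surjective.
\end{proposition}

\begin{proof}
On any base change of $\cC_\bm$, a root $\cL$ of $\pi^*\olog$ has the
weights prescribed by $\bm$ exactly when $\cL(-\sum a_jD_j)$ has all
weights zero, that is, when it descends to a root of $F_\bm$. So
$\Root(F_\bm)$ is the stack of such roots $\cL$ on the fixed family
$\cC_\bm\to S_\bm$.

It follows that the fiber of our morphism over
$(\cC,\cL)\in\cB_\bm(T)$ is the \'etale sheaf of pairs
\[
\tau\colon T\to S_\bm\ \text{ over }S,\qquad
\phi\colon\cC\simeq\tau^*\cC_\bm\ \text{ over }C_T.
\]
The group $G_\bm$ acts on this sheaf. The data are finitely presented,
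so it suffices to show that, for strictly local $T$, pairs exist and
the action on them is simply transitive.

Given $\tau$, the isomorphism $\phi$ exists uniquely away from the
nodes. Each $Z_e\times_ST$ is empty or strictly local. To give $\phi$
is therefore to give it over the strict henselization at each node of
the closed fiber, and the set of pairs is a product over $e$. If $t_e$
is a unit on $T$, the factor at $e$ is the set of $l_e$-th roots of
$t_e$. Otherwise it is the set of frames of Proposition \ref{frames}.
In both cases it is a $\bmu_{l_e}(T)$-torsor.
\end{proof}

\begin{corollary}\label{algebraic}
The stack $\cB$ is a smooth Deligne--Mumford stack of finite type and
relative dimension $3g-3+n$, with quasi-compact separated diagonal. It
is flat and quasi-finite over $\Mbar$, and the locus of smooth curves
is dense.
\end{corollary}

\begin{proof}
By (A), and for $S$ small, $S_\bm$ is smooth and the locus
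$\prod\tau_e\ne0$ is dense in it. It is finite and flat over $S$. By
Section \ref{roots}, $\Root(F_\bm)$ is a separated Deligne--Mumford
stack, \'etale and of finite type over $S_\bm$. Proposition
\ref{chart} now gives all the listed properties for $\cB_\bm$, which
is moreover separated. Finitely many of these noetherian open
substacks cover $\cB\times_{\Mbar}S$, and finitely many $S$ cover
$\Mbar$.
\end{proof}

\section{Limits of twisted spin curves}\label{proper}

We apply to $\cB\to\Mbar$ the valuative criteria for separatedness and
properness. It is enough to test them on complete discrete valuation
rings with algebraically closed residue field whose generic point maps
into a chosen dense open substack, and finite extensions of the ring
are allowed; see \cite[Theorems 4.18 and 4.19 and the accompanying
remarks]{DM}. So let $R$ be such a ring, with fraction field $K$, and
let $C/R$ be a stable pointed curve with $C_K$ smooth.

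\subsection{Uniqueness}
\begin{proposition}\label{unique}
Given two twisted spin structures on $C$, every isomorphism between
them over $C_K$ extends uniquely over $C$.
\end{proposition}

\begin{proof}
A twisted curve $\cC$ over $C$ is normal, since locally it is smooth
over $R$ or has equation $zw=\tau$ with $\tau\neq0$. So the torsor
$P=\Spec_C\cE$ of Section \ref{types} is normal and flat over $R$.
Since $\cE$ is finite over $\bigoplus_d\olog^d$, it is the integral
closure of that algebra in $\cE\otimes_RK$. An isomorphism of generic
fibers preserves this integral closure.
\end{proof}

\subsection{Existence}
The count below follows those in \cite[\S2.2]{CCC} and
\cite[\S3.2]{Ch}. Here it involves only line bundles on $C$ itself.

\begin{proposition}\label{exist}
After a finite extension of $K$, every twisted spin structure on $C_K$
extends over $C$.
\end{proposition}

\begin{proof}
Let $m_i$ be the types of the given structure, and put
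$F=\olog(-\sum m_i\Sigma_i)$. By \eqref{marking}, $r$ divides
$\deg F$, and $C_{\overline K}$ carries exactly $r^{2g}$ structures of
these types up to isomorphism. We construct $r^{2g}$ different ones
which extend.

Take $S$ as in Section \ref{standard}, centered at the closed fiber
$C_0$. Enlarge $R$ so that each $t_e$ has an $r$-th root $\rho_e$. For
every choice of types $m_e$ at the nodes, $\tau_e=\rho_e^{r/l_e}$
defines an $R$-point of $S_\bm$, and hence a line bundle $F_\bm$ on
$C$.

If $l_e>1$, the equation of $E_e$ on $C_0$ is $x\pm y^{l_e-1}$. Thus
$m_eE_e$ has degree $m_e$ on one branch and $m_e(l_e-1)$ on the other,
and the latter is congruent to $-m_e$ modulo $r$. Let
\[
\partial\colon(\ZZ/r)^{\mathrm{edges}}\to(\ZZ/r)^{\mathrm{vertices}}
\]
be the boundary map of the dual graph of $C_0$, oriented by the chosen
branches. The multidegree of $F_\bm$ is divisible by $r$ precisely
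when $\partial((m_e))$ is the multidegree of $F$ modulo $r$. The graph
is connected and $r$ divides $\deg F$, so this equation has $r^b$
solutions, where $b$ is the first Betti number.

For each solution, (B) shows that $F_\bm|_{C_0}$ has $r^{2g-b}$ roots.
Each lifts to a root $N$ on $C$, because $\Root(F_\bm)$ is \'etale.
This gives $r^{2g}$ pairs $(\bm,N)$, and each defines a twisted spin
structure on $C$.

Suppose $(\bm,N)$ and $(\bm',N')$ give isomorphic structures over
$\overline K$. Enlarging $K$ and applying Proposition \ref{unique}, we
find $\bm=\bm'$. Then $N_K\simeq N'_K$, and so $N\simeq N'$ because
$J(F_\bm)$ is separated. Our $r^{2g}$ structures therefore exhaust
those on $C_{\overline K}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Corollary \ref{algebraic} and Propositions \ref{unique} and
\ref{exist}, $\cB$ is proper over $\Mbar$, and hence over $\ZZ[1/r]$.
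A proper Deligne--Mumford stack has a proper coarse space \cite{KM}.
That of $\cB$ is quasi-finite, hence finite, over the projective
coarse space of $\Mbar$. It is therefore projective.
\end{proof}

\section{Comparison of twisted spin curves and coherent nets}

\subsection{The functor to nets}
The \emph{net} of a twisted spin structure consists of the sheaves
$\cE_d$ for $d\mid r$, the products $\cE_d^{\otimes d'/d}\to\cE_{d'}$
for $d\mid d'\mid r$, and the isomorphism $\cE_r\simeq\olog$. A stable
$r$-spin curve in the sense of \cite{J2}, as presented in
\cite[\S4.2]{AJ}, is a stable curve with a system of sheaves and maps
which is \'etale locally such a net. Indeed, the modules $E_{i,j}$ and
the power maps prescribed there are the pushforwards from our local
models, written out in generators. (If $\gamma=\gcd(i,j)>1$, use the
model with index $l/\gamma$ and parameter $\tau^\gamma$.) Write $\cJ$
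for the category of these objects, of all types, and
$\Phi\colon\cB\to\cJ$ for the functor which takes the net.

\subsection{The comparison}
Proposition 4.3.1 of \cite{AJ} deduces that $\Phi$ is an isomorphism
from the smoothness of $\cJ$. The argument here assumes nothing about
$\cJ$ beyond its definition.

\begin{proposition}\label{nets}
The functor $\Phi$ is faithful, and every net lies in its essential
image \'etale locally on the base. Over every reduced scheme $\Phi$ is
an equivalence. Consequently it is an isomorphism over any open
substack of $\cJ$ which is a reduced Deligne--Mumford stack.
\end{proposition}

\begin{proof}
Sections of $\cE_d$ are determined by their restrictions to $C^\circ$,
where $\cE_1=\cL$. This gives faithfulness. Away from the nodes, nets
and twisted spin structures are both equivalent to the roots $N=\cE_1$
of \eqref{marking}. After an \'etale base change, a given net comes
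from a twisted spin structure on a neighborhood $W_e$ of each node.
These pieces glue as in Section \ref{standard}, which gives local
surjectivity.

Next let $\varphi$ be an isomorphism between the nets of two
structures on a curve over an algebraically closed field $k$. We show
that it lifts. By uniqueness of lifts it suffices to work at a node
where $\cE_1$ is not free. By Proposition \ref{frames} we may use the
same coordinates for both structures, and we normalize $s$ so that
$s^r$ is a fixed generator of $\olog$. Then
\[
\cE_1=(A/y)\,z^as\oplus(A/x)\,w^{l-a}s,\qquad (z^as)^r=x^ms^r.
\]
So the net determines $m$, and the two local structures may be
identified. Now $\varphi$ multiplies the two summands by some
$\alpha,\beta\in\bmu_r(k)$. It also acts on the free module
$\cE_l=As^l$, which forces $\alpha^l=\beta^l$. Since $l-a$ is prime to
$l$, we have $\beta=\alpha\zeta^{l-a}$ for some $\zeta\in\bmu_l(k)$.
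The automorphism $(z,w,s)\mapsto(z,\zeta w,\alpha s)$ induces
$\varphi$.

Now let $\varphi$ be given over a reduced scheme $T$. By Theorem
\ref{main}, the scheme $I$ of isomorphisms between the two structures
is finite over $T$. On $C^\circ\times_TI$, the universal isomorphism
differs from $\varphi$ by a function with values in $\bmu_r$. The
locus where this function is not $1$ is open, and so is its image in
$I$. Let $I_\varphi$ be the reduced closed complement of that image.
The map $I_\varphi\to T$ is finite, is a monomorphism by faithfulness,
and is surjective by the previous paragraph. It is thus a surjective
closed immersion, hence an isomorphism. So $\Phi$ is fully faithful
over reduced schemes, and over such a scheme the local lifts of a net
glue.

The last assertion follows by applying this to \'etale presentations
of the source and target, which consist of reduced schemes.
\end{proof}

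\section{Two remarks on the comparison statements}

\subsection{Extra components of the stack of maps}
Theorem 1.5.1 of \cite{AJ} describes $\cB$ inside $\cK$ by a condition
on the markings alone. That condition does not force $f$ to be an
isomorphism. Let $C'$ be a one-pointed nodal cubic, with index $r$ at
the marking and $\cL=\cO(D_1)$. Let $C$ be its normalization with an
elliptic curve attached at a general point, and let $f$ contract the
elliptic curve. Pulling back $\cL$ gives a twisted stable map of genus
one and degree one with $f^{-1}(\Sigma'_1)=\Sigma_1$. It is not a
twisted spin curve.

Section \ref{maps} shows that $\cB$ is open and closed in $\cK'$, so
the correction only discards whole components. The requirement that
$f$ be an isomorphism also appears, for a related stack, in
\cite[\S2.1]{HFIS}.

\subsection{Nets over a non-reduced base}
In \cite[\S4.2]{AJ} the parameter $\tau$ is required to exist, but it
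is not part of the data of a net. With that definition, the word
``reduced'' cannot be removed from the equivalence in Proposition
\ref{nets}.

Take $r=5$ and a one-pointed nodal cubic over an algebraically closed
field $k$, with type $1$ at the marking and type $2$ at the node. Here
$\deg F_\bm=-10$, so a twisted spin structure exists. Extend it
trivially over $k[\epsilon]/(\epsilon^2)$. Both $\tau=0$ and
$\tau=\epsilon$ solve $\tau^5=t=0$. In either local model, $\cE_1$ has
generators $\xi=z^2s$ and $\eta=w^3s$, with relations
\[
y\xi=\tau^2\eta=0,\qquad x\eta=\tau^3\xi=0.
\]
The products are $\xi^5=x^2s^5$ and $\eta^5=y^3s^5$, and all mixed
products vanish because $\xi\eta=\tau^2ws^2=0$. The two local nets are
therefore the same. Gluing as in Proposition \ref{nets} gives two
twisted spin structures with the same net, and Proposition
\ref{frames} shows that they are not isomorphic.

Thus $\Phi$ is not full. The defect disappears if one keeps the whole
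algebra $\cE$ rather than its terms of degree dividing $r$: by Section
\ref{types}, that algebra determines the twisted spin structure over
every base.

\end{document}
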